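\documentclass[preprint,aps]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Displaced and Squeezed Number States and the Classification
of Shape-Preserving Wave Packets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all wave packets of finite width whose probability
density keeps its shape up to an arbitrary time-dependent affine
map. The result holds in any dimension, for an oscillator with
variable mass and frequency and for every anisotropic oscillator
with real-analytic coefficients. Nothing is assumed about the
phase or the smoothness of the packet. These packets are exactly
the superpositions of displaced and squeezed number states that
are invariant under the unitary factor of a complex classical
solution. For isotropic oscillators, we list them explicitly for
dilations in any dimension and for all affine maps in two
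dimensions.
\end{abstract}

\maketitle

The displaced and squeezed number states of a static oscillator,
whose wave functions were given by Nieto \cite{nieto}, were
extended by Kim \cite{kim} to variable mass and frequency through
the invariant method \cite{lew}. Their probability densities move
along a classical trajectory and change in width, but never in
shape. The unsqueezed packets go back to Senitzky \cite{sen}, and
the squeezed family has also been obtained from the kinematical
symmetry group \cite{sus}. With several degrees of freedom, linear
invariants give exact number states for every quadratic
Hamiltonian \cite{mmt}. These are the Hagedorn wave packets, or
generalized squeezed states \cite{hag,ohs}. They form a basis of
solutions, but in general they do not keep their shape.

Much less is known about the converse problem of finding all
packets that do. In one dimension, constancy of the shape has been
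studied through moments \cite{lin,and}, and the density at all
times determines the wave function \cite{jam,prt}. Pineau, Ramos,
and Taylor recently showed that the latter property fails in every
higher dimension, where the density leaves the divergence-free
part of the current undetermined \cite{prt}. The closest result
that we know belongs to paraxial optics. For free propagation in
two dimensions, Abramochkin and Volostnikov \cite{av} found the
spiral beams, whose intensity changes only by a scaling and a
rotation (see also Ref.~\onlinecite{pss}). Their derivation from
the intensity assumes a Gaussian bound at infinity, which makes
the field an entire function.

In this paper, we solve the converse problem in every dimension
and for all affine changes of shape, including shears and unequal
dilations. We assume only that the packet has a finite width. We
show that preservation of the shape, over a time interval however
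short, itself forces the wave function to be entire. This leads to
a necessary and sufficient condition in terms of displaced and
squeezed number states. We then solve the condition for isotropic
oscillators and compare the solutions with those of
Refs.~\onlinecite{kim} and \onlinecite{av}.

We set $\hbar=1$ and take a Hamiltonian with $d$ degrees of
freedom,
\begin{equation}
\hat H(t)=\frac12\hat p\cdot G\hat p
+\frac12(\hat p\cdot B\hat x+B\hat x\cdot\hat p)
+\frac12\hat x\cdot K\hat x+f\cdot\hat x. \label{ham}
\end{equation}
The coefficients are real and continuous on an open time interval
$I$ containing $0$, the matrices $G$ and $K$ are symmetric, and
$G$ is positive definite. We call the oscillator isotropic if $G$,
$B$, and $K$ are multiples of the unit matrix. The oscillator of
Ref.~\onlinecite{kim} has $d=1$, $G=1/m$, $K=m\omega^2$, and
$B=f=0$. Let $(x_c,p_c)$ be a classical trajectory, and let the
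complex $d\times d$ mode matrices $u$ and $w$ satisfy
\begin{equation}
\dot u=Gw+Bu,\qquad \dot w=-Ku-B^Tw, \label{cl}
\end{equation}
with the Wronskian conditions
\begin{equation}
u^Tw=w^Tu,\qquad w^\dagger u-u^\dagger w=i. \label{wron}
\end{equation}
The following facts are standard \cite{mmt,hag}. The matrix $u$ is
invertible, $uu^\dagger$ is real, and $wu^{-1}$ is symmetric with
\begin{equation}
\mathrm{Im}\,(wu^{-1})=-\tfrac12(uu^\dagger)^{-1}. \label{im}
\end{equation}
The components of
\begin{equation}
\hat a(t)=i\,[u^\dagger(\hat p-p_c)-w^\dagger(\hat x-x_c)]
\end{equation}
are invariant annihilation operators, and $\hat x-x_c=u\hat a
+u^*\hat a^\dagger$, where $\hat a^\dagger$ is the column of the
creation operators. Their number states $|n,t\rangle$, with
$n=(n_1,\dots,n_d)$, are the displaced and squeezed number states.
Every normalized solution of the Schr\"odinger equation can be
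written as
\begin{equation}
|F,t\rangle=F(\hat a^\dagger(t))|0,t\rangle=\sum_nc_n|n,t\rangle,
\qquad F(z)=\sum_n\frac{c_nz^n}{\sqrt{n!}}, \label{state}
\end{equation}
with constant $c_n$.

We call a normalized solution $\Psi$ shape-preserving if, for each
$t$ in $I$, there are a vector $c(t)$ and a real invertible matrix
$L(t)$ such that
\begin{equation}
|\Psi(x,t)|^2=P_{L(t)}(x-c(t)),\qquad
P_L(x)\equiv\frac{P(L^{-1}x)}{|\det L|}. \label{shape}
\end{equation}
Here $P$ is a fixed probability density of finite width,
$\int|y|^2P\,dy<\infty$. Neither $L$ nor $c$ is assumed to be
continuous.

Such solutions can be built as follows. For a unitary matrix $k$,
let $\hat R(k)$ be the unitary operator that maps $F(z)$ to
$F(k^Tz)$ at $t=0$, so that $\hat R^\dagger\hat a(0)\hat R=k\hat
a(0)$. Let $\mathcal K_F$ be the closed group of those $k$ for
which $\hat R(k)$ changes $F$ only by a phase. Suppose that
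$\sum|n||c_n|^2<\infty$ and that the mode matrix factorizes as
\begin{equation}
u(t)=L(t)\,u(0)\,k(t),\qquad L(t)\ \text{real},\qquad
k(t)\in\mathcal K_F. \label{fact}
\end{equation}
This is the matrix form of the decomposition $u=\rho e^{-i\Theta}$
of Ref.~\onlinecite{kim}. The evolution operator $\hat U(t)$ then
satisfies
\begin{equation}
\hat U^\dagger[\hat x-x_c(t)]\hat U
=u(t)\hat a(0)+u^*(t)\hat a^\dagger(0)
=L(t)\,\hat R^\dagger[\hat x-x_c(0)]\hat R, \label{heis}
\end{equation}
with $\hat R=\hat R(k(t))$. Since $\hat R$ fixes the initial state
up to a phase, $|F,t\rangle$ obeys Eq.~(\ref{shape}).

Our main result is that this construction is exhaustive. {\it
Assume that (a) the oscillator is isotropic, or (b) $G$, $B$, and
$K$ are real analytic in $t$, or (c) $\int
e^{\epsilon|y|^2}P\,dy<\infty$ for some $\epsilon>0$. Then every
shape-preserving solution has the form of Eq.~(\ref{state}), with
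$\sum|n||c_n|^2<\infty$, for some classical trajectory and some
mode matrices that satisfy Eq.~(\ref{fact}) on $I$.} The main task
is to show that, in the frame moving with the density, the phase
changes only by a quadratic polynomial. This is short in case (c).
In cases (a) and (b), we first prove that the circulation of the
velocity field is conserved, then that $L(t)$ can be chosen
analytic, and then that the wave function is entire.

We begin by simplifying the problem near an arbitrary time, which
we call $t=0$. A displacement along a classical trajectory removes
$f$. Let $(A,D)$ be the real solution of Eq.~(\ref{cl}) with
$A(0)=1$ and $D(0)=0$. For small $t$, the usual lens
transformation
\begin{equation}
\Psi(x,t)=(\det A)^{-1/2}e^{ix\cdot DA^{-1}x/2}\,\psi_t(A^{-1}x)
\label{lens}
\end{equation}
preserves the form of Eq.~(\ref{shape}) and gives
\begin{equation}
\psi_t=e^{-i\hat p\cdot T(t)\hat p/2}\psi_0,\qquad
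T(t)=\int_0^tA^{-1}G(A^{-1})^T\,dt'. \label{free}
\end{equation}
In case (a), $T$ is an increasing scalar, and we use it as the
time. Thus $T$ is analytic in both cases (a) and (b). A fixed
linear change of coordinates makes $\dot T(0)=1$. The finite width
at the times $0$ and $t\ne0$ means that $\hat x\psi_0$ and $(\hat
x+T\hat p)\psi_0$ are square integrable. As $T$ is invertible,
$\psi_0$ lies in the Sobolev space $H^1$, and
$\sum|n||c_n|^2<\infty$ for any choice of modes. We now choose the
classical trajectory to be that of the expectation values, so that
$\langle\hat x\rangle=\langle\hat p\rangle=0$ after the
displacement. We may then take $P=|\psi_0|^2$ and
$|\psi_t|^2=P_{L(t)}$.

The matrix $L(t)$ is fixed only up to the group
$\Gamma=\{L:P_L=P\}$, which is compact because it is closed and
preserves the covariance matrix of $P$. Its Lie algebra consists
of the matrices $Y$ with $\nabla\cdot(PYy)=0$. Let $\mathfrak m$
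be a complement of this algebra in the real $d\times d$ matrices.
The covariance matrix of $|\psi_t|^2$ is continuous and positive,
so $L(t)$ and $L(t)^{-1}$ are locally bounded. Since $|\psi_t|^2$
is continuous in $L^1$, every limit point of $L(t)$ as $t\to t'$
lies in $L(t')\Gamma$. The coset $L(t)\Gamma$ is therefore
continuous, and for small $t$ we may choose
\begin{equation}
L(t)=1+Z(t),\qquad Z(t)\in\mathfrak m,\qquad Z(0)=0,
\end{equation}
with $Z$ continuous. For a test function $\eta$, the differential
of $\int\eta P_{1+Z}\,dy$ at $Z=0$ is $Y\mapsto\int
P\,\nabla\eta\cdot Yy\,dy$. These differentials have no common
kernel in $\mathfrak m$, so finitely many such integrals are local
coordinates on $\mathfrak m$. Each $\int\eta|\psi_t|^2dy$ is of
class $C^1$ in $t$ by the continuity equation, and hence so is
$Z$. The comoving wave function
\begin{equation}
\phi_t(y)=(\det L)^{1/2}\psi_t(L(t)y) \label{comov}
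\end{equation}
has the time-independent modulus $R=\sqrt P\in H^1$. We shall
prove that, for small $t$,
\begin{equation}
\phi_t(y)=e^{iq_t(y)}\phi_0(y), \label{rigid}
\end{equation}
where $q_t$ is a real polynomial of degree at most two.

We first need some regularity in time, in cases (a) and (b). For a
short interval $J$ around $0$ and any ball $\Omega$, we have the
local smoothing estimate
\begin{equation}
\int_J\|e^{-i\hat p\cdot T(t)\hat p/2}\chi\|^2_{L^2(\Omega)}\,dt
\le C\|\chi\|^2_{H^{-1/2}}. \label{smooth}
\end{equation}
This is well known for $T=t$ \cite{smo}, and the proof extends as
follows. Unitarity controls the momenta $|\xi|\le1$. We divide the
other momenta among $2d$ cones such as $\xi_1\ge|\xi|/\sqrt d$. On
this cone, we apply Plancherel's theorem in $x_2,\dots,x_d$ and
insert a smooth cutoff in time. For two momenta $\xi$ and $\xi'$
that differ only in the first component, the time integral has the
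phase $(\xi_1-\xi_1')[T(t)(\xi+\xi')]_1/2$. As $\dot T$ is close
to $1$, the time derivative of this phase is comparable to
$\xi_1^2-\xi_1'^2$, and the next two derivatives are bounded by
$C|\xi_1^2-\xi_1'^2|$. Two integrations by parts bound the time
integral by $C(1+|\xi_1^2-\xi_1'^2|)^{-2}$. Schur's test in the
variable $\xi_1^2$ then gives the bound
$C\int|\tilde\chi(\xi)|^2d\xi/\xi_1$ for each $x_1$, where
$\tilde\chi$ is the Fourier transform. Integration over a bounded
range of $x_1$ proves Eq.~(\ref{smooth}).

Now keep $L(t)$ fixed and regard Eq.~(\ref{comov}) as a linear map
of arbitrary initial data $\psi_0$. One time derivative of $\phi$
involves at most two space derivatives of $\psi_t$, with
coefficients bounded on $\Omega$. By Eq.~(\ref{smooth}), the map
$\psi_0\mapsto\phi$ is bounded from $H^{2s-1/2}$ to
$L^2(\Omega;H^s(J))$ for $s=0$ and $1$, and so for $0\le s\le1$ by
interpolation. The same holds for $\psi_0\mapsto\nabla\phi$ with
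$H^{2s+1/2}$ in place of $H^{2s-1/2}$. Thus
\begin{equation}
\|\phi\|_{L^2(\Omega;H^{3/4}(J))}
+\|\nabla\phi\|_{L^2(\Omega;H^{1/4}(J))}\le C\|\psi_0\|_{H^1}.
\label{reg}
\end{equation}

We next prove a weak form of Kelvin's circulation theorem, which
requires no information on the nodal set. Let $\mathcal H$ be the
Hilbert space of real vector fields with the scalar product
$(v,v')=\int P\,v\cdot v'\,dy$. The field
\begin{equation}
v_t=P^{-1}\,\mathrm{Im}\,(\phi_t^*\nabla\phi_t)
\end{equation}
is a continuous curve in $\mathcal H$, because $\phi_t$ is
continuous in $H^1$ and $|\phi_t|=R$. Call a real function $\eta$
admissible if it is bounded, has compact support, lies in $H^1$,
and satisfies $R\nabla\eta\in L^2$. Let $\mathcal G$ be the
closure in $\mathcal H$ of the gradients of admissible functions,
and let $\Pi$ be the orthogonal projection on $\mathcal G$. The
circulation theorem reads
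\begin{equation}
v_t-v_0\in\mathcal G. \label{kelvin}
\end{equation}
To prove it, take a real test function $\kappa(t)$ supported in
$J$ and put $Q(y)=\mathrm{Im}\int\kappa\,\phi^*\dot\phi\,dt$. For
initial data in the Schwartz class, an integration by parts gives
\begin{equation}
\nabla Q=2\,\mathrm{Im}\int\kappa\,\dot\phi\,\nabla\phi^*\,dt
-\int\dot\kappa\;\mathrm{Im}\,(\phi^*\nabla\phi)\,dt. \label{jac}
\end{equation}
We read the integrals containing $\dot\phi$ as pairings between
$H^{-1/4}(J)$ and $H^{1/4}(J)$. By Eq.~(\ref{reg}), $Q$ and both
terms on the right are then continuous functions of $\psi_0\in
H^1$ with values in $L^1(\Omega)$. Hence Eq.~(\ref{jac}) holds for
our solution, and $Q\in W^{1,1}_{\rm loc}$.

The space $H^{3/4}(J)$ is a Banach algebra of continuous functions
and acts by multiplication on $H^{\pm1/4}(J)$. For almost every
$y$ with $R(y)>0$, we may therefore write $\phi=Re^{iS}$, with
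$S(y,\cdot)$ real and in $H^{3/4}(J)$, and $\dot\phi=i\dot S\phi$.
Put $S_\kappa=\int\kappa\dot S\,dt$ and
$V=-\int\dot\kappa\,v_t\,dt$. Since
$2\,\mathrm{Re}\,(\phi\nabla\phi^*)=\nabla P$ does not depend on
time, we have, on the set where $P>0$,
\begin{equation}
Q=PS_\kappa,\qquad \nabla Q=S_\kappa\nabla P+PV.
\end{equation}
On almost every line parallel to a coordinate axis, $Q$ and $R$
are locally absolutely continuous. The quotient rule shows that
$S_\kappa$ is so too wherever $R>0$, with $\nabla S_\kappa=V$. Let
$S_\kappa^M$ be $S_\kappa$ truncated at $\pm M$, and let
$\chi_\epsilon(y)=\alpha(\epsilon y)\beta(R(y)/\epsilon)$. Here
$\alpha$ is a test function with $\alpha(0)=1$, and $\beta$ is
smooth, zero on $[0,1]$, and one on $[2,\infty)$. The function
$\chi_\epsilon S_\kappa^M$ is absolutely continuous on almost
every such line and has the gradient
\begin{equation}
\chi_\epsilon\,1_{\{|S_\kappa|<M\}}V+S_\kappa^M\nabla\chi_\epsilon.
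\end{equation}
It vanishes where $R\le\epsilon$, and so it is admissible.
Moreover,
\begin{equation}
R|\nabla\chi_\epsilon|\le C\epsilon R
+C|\nabla R|\,1_{\{\epsilon\le R\le2\epsilon\}},
\end{equation}
which tends to zero in $L^2$. Letting $\epsilon\to0$ and then
$M\to\infty$, we find $V\in\mathcal G$. As $\kappa$ is arbitrary,
the continuous curve $(1-\Pi)v_t$ is constant, which is
Eq.~(\ref{kelvin}).

The circulation theorem yields a closed differential equation for
$L$. With $X=L^{-1}\dot Z$ and $g=L^{-1}\dot T(L^{-1})^T$, the
Schr\"odinger equation becomes
\begin{equation}
\dot\phi=\frac i2\nabla\cdot g\nabla\phi+Xy\cdot\nabla\phi
+\frac12(\mathrm{tr}X)\phi,
\end{equation}
and $\phi_t$ is of class $C^1$ in $H^{-1}$. For admissible $\eta$,
the product $\eta\phi_t$ is continuous in $H^1$ by dominated
convergence. We may therefore differentiate the constant
$\int\eta|\phi_t|^2dy$ and obtain $(\nabla\eta,gv_t-Xy)=0$. The
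operator $g_\Pi=\Pi g\Pi$ on $\mathcal G$ has a bounded inverse
that is analytic in $g$. Together with Eq.~(\ref{kelvin}), this
determines the velocity field:
\begin{equation}
v_t=v_0+g_\Pi^{-1}\Pi(Xy-gv_0). \label{vel}
\end{equation}
On the other hand, Eq.~(\ref{free}) gives, for any real matrix
$Y$,
\begin{equation}
(v_t,Yy)=\mathrm{Re}\int[LYL^{-1}(\hat x+T\hat p)\psi_0]^*
\cdot\hat p\psi_0\,dx,
\end{equation}
which is an analytic function of $t$ and $Z$. Inserting
Eq.~(\ref{vel}), we find that
\begin{equation}
(g_\Pi^{-1}\Pi L^{-1}\dot Zy,\;Yy),\qquad Y\in\mathfrak m,
\end{equation}
equals an analytic function of $t$ and $Z$ that is linear in $Y$.
At $t=0$ and $Z=0$, this bilinear form in $\dot Z$ and $Y$ is
$(\Pi\dot Zy,\Pi Yy)$. It is positive definite on $\mathfrak m$,
since $\Pi Yy=0$ implies $\nabla\cdot(PYy)=0$. We can thus solve
for $\dot Z$ as an analytic function of $t$ and $Z$. Being a $C^1$
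solution of an analytic differential equation, $Z(t)$ is analytic
near $t=0$.

We can now pass to complex times $t=s-i\tau$. In a small half-disk
$D_-$, given by $|t|<\delta$ and $\tau>0$, both $T$ and $L$ are
holomorphic and $-\mathrm{Im}\,T\ge\tau/2$. The Fourier multiplier
in Eq.~(\ref{free}) is then bounded by $e^{-\tau|\xi|^2/4}$. Hence
Eq.~(\ref{comov}) defines a function $\Phi(y,t)$ that is
holomorphic on $\mathbb C^d\times D_-$ and entire of order at most
two in $y$. For real $y\in\Omega$, we have $|L(t)y-L(s)y|\le
C\tau$. We expand $\psi_t$ and its derivatives in Taylor series
about $L(s)y$ and use the operator bound
$\|\partial^je^{-\tau\hat p^2/8}\|\le(4/\tau)^{|j|/2}\sqrt{j!}$ for
each multi-index $j$. The terms of the series then carry the
summable factors $(C\sqrt\tau)^{|j|}/\sqrt{j!}$. It follows that
$\Phi(\cdot,s-i\tau)\to\phi_s$ in $L^2(\Omega)$ as $\tau\to0$, and
that
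\begin{equation}
\int_{D_-}\|\partial_t\Phi\|^2_{L^2(\Omega)}\,ds\,d\tau
\le C\int_0^\delta\|(1+\hat p^2)e^{-\tau\hat p^2/8}\psi_0\|^2d\tau
\le C'\|\psi_0\|^2_{H^1}.
\end{equation}
For almost every real $y$, the function $h=\Phi(y,\cdot)$ thus has
a finite Dirichlet integral on $D_-$. Its vertical limits on the
real axis exist almost everywhere and have the constant modulus
$R(y)$.

Let $\Sigma$ be the square of side $2\tau$ centered at $s-i\tau$,
one side of which lies on the real axis. Integration along
vertical lines bounds the mean of $(|h|-R)^2$ over $\Sigma$ by
$C\int_\Sigma|h'|^2$. The mean-value inequality for $h'$ gives the
same bound for $|h-h(s-i\tau)|^2$ on the concentric disk of radius
$\tau/2$. Therefore,
\begin{equation}
\bigl(|h(s-i\tau)|-R(y)\bigr)^2\le C\int_\Sigma|h'|^2,
\end{equation}
and the right side tends to zero with $\tau$, uniformly for
$|s|\le\delta/2$. If $R(y)>0$, then $h$ has no zeros near $t=0$,
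and the harmonic function $\ln|h/R|$ tends to zero on the real
axis. By Schwarz reflection, $h$ extends holomorphically to a disk
around $t=0$. Consequently, there are a radius $r<\delta/3$ and a
set $\mathcal E\subset\mathbb R^d$ of positive outer measure such
that $\Phi(y,\cdot)$ extends to $|t|<3r$ for all $y\in\mathcal E$.

The extension spreads from $\mathcal E$ to all complex $y$ by the
method of Hartogs and Siciak for separately analytic functions
\cite{sic}. We write
\begin{equation}
\Phi(y,t)=\sum_{l=0}^\infty\Phi_l(y)(t+ir)^l,\qquad
\varphi(y)=\limsup_{l\to\infty}\frac1l\ln|\Phi_l(y)|.
\end{equation}
By Cauchy's estimates, the plurisubharmonic functions
$l^{-1}\ln|\Phi_l|$ are locally uniformly bounded above. Also,
$\varphi\le-\ln r$ on $\mathbb C^d$ and $\varphi\le-\ln2r$ on
$\mathcal E$. We use three standard facts \cite{kli}. The upper
regularization of $\varphi$ is plurisubharmonic or identically
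$-\infty$, and it equals $\varphi$ outside a pluripolar set. A
plurisubharmonic function bounded above on $\mathbb C^d$ is
constant. A pluripolar set meets $\mathbb R^d$ in a null set.
Together they give $\varphi\le-\ln2r$ everywhere. By Hartogs'
lemma, the series converges locally uniformly for $|t+ir|<2r$.
Thus $\Phi$ is holomorphic for $y\in\mathbb C^d$ and $|t|<r$, and
it equals $\phi_t$ for real $t$.

Equation~(\ref{rigid}) now follows from a comparison of zeros, as
is customary in phase retrieval and in the theory of spiral beams
\cite{wal,av}. The holomorphic function
$\Phi(y,t)[\Phi(y^*,t^*)]^*$ equals $P(y)$ for real arguments. It
is therefore independent of $t$ and extends $P$ to an entire
function. Choose a real $y_0$ with $P(y_0)>0$. On any complex line
through $y_0$, the zeros of $\Phi(\cdot,t)$ lie in the discrete
zero set of $P$. By the argument principle, their multiplicities
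do not depend on $t$. For $t$ and $t'$ in the lower half-disk,
Hadamard's factorization theorem then shows that
$\Phi(y,t)/\Phi(y,t')$ is, on this line, the exponential of a
polynomial of degree at most two. As the line is arbitrary, the
logarithm of the ratio has no Taylor terms of higher degree at
$y_0$. The third $y$ derivatives of $\ln\Phi$ near $y_0$ are thus
independent of $t$ in the half-disk, and by analyticity in the
whole disk. Continuation in $y$ gives Eq.~(\ref{rigid}), where
$q_t$ is real because $|\phi_t|=|\phi_0|$.

In case (c), only this last argument is needed. We fix a small
$s\ne0$ and write $\psi_t$, for $t$ near $0$, as the Fresnel
integral of $\psi_s$ with the invertible matrix $T(t)-T(s)$. Since
$e^{\epsilon'|x|^2}\psi_s\in L^2$ for some $\epsilon'>0$, the
function $\phi_t(y)$ is entire of order at most two in $y$ and
jointly continuous in $y$ and $t$. The comparison of zeros then
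applies directly at real times and gives Eq.~(\ref{rigid}).

We now return to the original coordinates, keeping the packet
centered. The polynomial $q_t$ has no linear term, because the
mean position and momentum vanish on both sides of
Eq.~(\ref{rigid}). By Eqs.~(\ref{lens}), (\ref{comov}), and
(\ref{rigid}), the states at nearby times differ by a real linear
change of coordinates and a quadratic phase. Such operators form a
group, and $I$ is connected. Hence $\Psi(t)=\hat M(t)\Psi(0)$
throughout $I$, where $\hat M(t)$ is in this group and $\hat
M^\dagger\hat x\hat M=L(t)\hat x$ for a real matrix, which we
again call $L(t)$. Near $t=0$, it is of class $C^1$ with $L(0)=1$.
The operator $\hat M^\dagger\hat U$ implements a linear canonical
transformation and fixes $\Psi(0)$.

All symplectic matrices whose operators fix $\Psi(0)$ up to a
phase form a closed group. This group preserves the positive
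definite phase-space covariance matrix, so it is compact. Every
compact subgroup of $Sp(2d,\mathbb R)$ is conjugate to a subgroup
of $U(d)$ \cite{hel}. We can therefore choose the squeezing, that
is, $u(0)$ and $w(0)$, so that the whole group acts by operators
$\hat R(k)$ with $k\in\mathcal K_F$. In particular, $\hat
M^\dagger\hat U=\hat R(k(t))$ up to a phase, and
\begin{equation}
\hat U^\dagger\hat x\hat U
=\hat R^\dagger\hat M^\dagger\hat x\hat M\hat R
=L(t)\,\hat R^\dagger\hat x\hat R.
\end{equation}
Comparing the coefficients of $\hat a(0)$, we obtain
Eq.~(\ref{fact}). This completes the proof.

The condition in Eq.~(\ref{fact}) contains a selection rule for
the number states. The matrix $k=u(0)^{-1}L^{-1}u$ is of class
$C^1$ near $t=0$, with $k(0)=1$. The Hermitian matrix
$\Lambda=i\dot k(0)$ therefore generates a subgroup of $\mathcal
K_F$, and the packet is an eigenstate of the invariant $\hat
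a^\dagger\cdot\Lambda\hat a$. Differentiating the phase of $\det
u$ and using Eqs.~(\ref{cl}) and (\ref{im}), we find
$\mathrm{tr}\,\Lambda=\frac12\mathrm{tr}[G(uu^\dagger)^{-1}]>0$ at
$t=0$. A constant unitary change of modes diagonalizes $\Lambda$,
with eigenvalues $\lambda_j$, so that for some constant $E$,
\begin{equation}
|\Psi(t)\rangle=\sum_{\lambda_1n_1+\dots+\lambda_dn_d=E}
c_n|n,t\rangle,\qquad \sum_j\lambda_j>0. \label{select}
\end{equation}
If the $\lambda_j$ are rationally independent, the packet is a
single displaced and squeezed number state.

Finally, we solve Eq.~(\ref{fact}) for $G=1/m(t)$,
$K=m(t)\omega^2(t)$, and $B=f=0$, and compare the solutions with
the known ones. For $d=1$, Eq.~(\ref{select}) has one term. With
$u=\rho e^{-i\Theta}$, its wave function is
\begin{equation}
\Psi_n(x,t)=\frac{e^{-i\Theta(n+1/2)}e^{ip_c(x-x_c/2)}}
{(2^nn!\sqrt{2\pi}\rho)^{1/2}}\,
H_n\Bigl(\frac{x-x_c}{\sqrt2\rho}\Bigr)
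\exp\Bigl[\frac{im\dot u^*}{2u^*}(x-x_c)^2\Bigr]. \label{one}
\end{equation}
These are the wave functions of Ref.~\onlinecite{kim}, with the
overall phase $e^{-ip_cx_c/2}$ of the displacement operator
included. They are thus the only shape-preserving packets in one
dimension, as one expects from Refs.~\onlinecite{jam} and
\onlinecite{prt}. For $d>1$, we use the variables of
Eq.~(\ref{free}) with $T$ as the time, in which
\begin{equation}
u(t)=(1+t\,\Xi)u(0),\qquad \Xi=w(0)u(0)^{-1}. \label{lin}
\end{equation}
By Eq.~(\ref{im}), the eigenvalues $\mu_j$ of $\Xi$ have negative
imaginary parts. If $\Xi$ is a scalar, Eq.~(\ref{im}) shows that
$u(0)$ is a multiple of a unitary matrix. We can then choose the
modes so that $u$ is one scalar solution $\rho e^{-i\Theta}$ times
the unit matrix.

Suppose first that the density changes only by a translation and a
dilation $\sigma(t)>0$, with $\sigma(0)=1$. Since $\sigma^2$ is
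proportional to the variance, it is analytic. The proof of
Eq.~(\ref{fact}) therefore applies near $t=0$ with $L=\sigma$. Its
derivative at $t=0$ gives $u(0)^{-1}\Xi
u(0)=\dot\sigma(0)-i\Lambda$, so $\Lambda$ is positive. The
unitarity of $k$ reads $[1+t\dot\sigma(0)]^2+t^2\Lambda^2=\sigma^2$.
Hence $\Lambda$ and $\Xi$ are scalars, and Eq.~(\ref{select})
becomes
\begin{equation}
\Psi(x,t)=\sum_{n_1+\dots+n_d=N}c_n\prod_{j=1}^d\Psi_{n_j}(x_j,t),
\label{dil}
\end{equation}
with the same $u(t)$ in all factors. Conversely, these states
satisfy Eq.~(\ref{fact}) with scalar $L$ and $k$. In every
dimension, they are therefore exactly the packets of finite width
that only move and dilate.

Suppose next that $d=2$ and that $L$ is arbitrary. If the identity
component of $\mathcal K_F$ is not Abelian, it contains $SU(2)$.
Then $F$ is constant, and the packet is Gaussian. Otherwise, we
choose modes in which
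$k=\mathrm{diag}(e^{-i\theta_1},e^{-i\theta_2})$ for small $t$.
The symmetric unitary matrix $W=u^{-1}u^*$ is unaffected by the
real factor $L$, so Eq.~(\ref{fact}) gives
\begin{equation}
W_{jl}(t)=e^{i(\theta_j+\theta_l)}W_{jl}(0). \label{w}
\end{equation}

If $W_{12}(0)=0$, the real and imaginary parts of each column
$u_j$ are parallel at all times. They are linear in $t$ and, by
Eq.~(\ref{wron}), linearly independent as functions of $t$. This
is possible only if their direction $e_j$ is fixed. The
off-diagonal entries of Eq.~(\ref{wron}) then give $e_1\cdot
e_2=0$. Thus $u_j\propto(1+t\mu_j)e_j$ and
$\dot\theta_j\propto|1+t\mu_j|^{-2}$. If $F$ is a monomial, the
packet is a product of two states of Eq.~(\ref{one}). If $F$
contains two monomials, $\theta_1$ and $\theta_2$ must be
proportional. Then $\mu_1=\mu_2$, and $\Xi$ is a scalar.

If $W_{12}(0)\ne0$, the function $b=e^{i(\theta_1+\theta_2)}$ is
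rational by Eqs.~(\ref{lin}) and (\ref{w}), and
\begin{equation}
b^2=\frac{\det W(t)}{\det W(0)}
=\frac{(1+t\mu_1^*)(1+t\mu_2^*)}{(1+t\mu_1)(1+t\mu_2)}.
\end{equation}
This forces $\mu_1=\mu_2=\mu$ and $b=(1+t\mu^*)/(1+t\mu)$. The two
diagonal entries of $W(0)$ have equal moduli. If they vanish, then
$W(t)=bW(0)$. If they do not, each $e^{2i\theta_j}$ is rational,
has modulus one for real $t$, and has no pole except $-1/\mu$. It
is thus a nonnegative power of $b$, and the two exponents add up
to two. Either $W(t)=bW(0)$ again, or one angle, say $\theta_2$,
vanishes identically. In the latter case, we squeeze the second
mode, replacing $u_2$ by a normalized multiple of
$u_2-W_{22}^*(0)u_2^*$. This is allowed because $|W_{22}(0)|<1$.
It preserves Eq.~(\ref{fact}), since $k$ acts only on the first
mode, and it makes $W_{22}=\det(u_1,u_2^*)/\det u$ vanish at
$t=0$. We may therefore always assume $W(t)=bW(0)$, that is,
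\begin{equation}
(1+t\mu)(1+t\,\Xi^*)=(1+t\mu^*)(1+t\,\Xi).
\end{equation}
Setting $t=-1/\mu$ in this polynomial identity gives $\Xi=\mu$.

It remains to treat a scalar $\Xi$, for which we take $u=\rho
e^{-i\Theta}$. Equation~(\ref{fact}) then shows that $L$ is a
dilation times a rotation. Hence $\Lambda$ is a positive scalar
plus a multiple of the generator of rotations. In terms of the
circular modes $\hat a_\pm=(\hat a_1\mp i\hat a_2)/\sqrt2$,
Eq.~(\ref{select}) becomes
\begin{equation}
|\Psi(t)\rangle=\sum_{(1-\gamma)n_++(1+\gamma)n_-=E}
c_{n_+n_-}|n_+,n_-,t\rangle \label{spiral}
\end{equation}
for a real constant $\gamma$. These states satisfy
Eq.~(\ref{fact}) with a rotation through the angle
$\gamma[\Theta(t)-\Theta(0)]$, and for a free particle they are
the spiral beams of Ref.~\onlinecite{av}. Products of
one-dimensional packets clearly keep their shape, and so do
Gaussians. Thus, the shape-preserving packets of the
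two-dimensional isotropic oscillator form exactly three families:
the Gaussians, the products of two states of Eq.~(\ref{one}) along
perpendicular axes with independent squeezings, and the states of
Eq.~(\ref{spiral}) with finite mean number. For $\gamma=1$ and
$E=0$, the coefficients $c_{n_+0}$ are otherwise arbitrary, so the
last family includes packets with an infinite fourth moment. A
Gaussian bound on the density would exclude them.

In summary, we found a necessary and sufficient condition for a
wave packet of finite width to keep its shape, up to affine maps,
in a time-dependent oscillator of any dimension. Every such packet
is a superposition of displaced and squeezed number states from
one eigenspace of a quadratic invariant, centered on a classical
trajectory. Our proof does not cover normalizable packets of
infinite width, and for anisotropic oscillators with nonanalytic
coefficients it requires the Gaussian bound of case (c). Some
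localization is necessary, since the nonnormalizable Airy packet
\cite{ber} keeps its shape while accelerating in free space.

\end{document}
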